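\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[text={6in,8.5in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\Sp}{\operatorname{Spin}^c}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\gr}{\operatorname{gr}}

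\title[Non-orientable cobordism maps]{Link Floer Homology Maps for Non-orientable Surfaces in Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the link Floer TQFT to non-orientable surfaces in arbitrary compact oriented four-manifolds. The maps are defined on the full link Floer complex, for every disoriented link cobordism and every twisted $\Sp$-structure. They satisfy a composition law and a formula for the shift of the $\delta$-grading. This answers a question of Fan, who constructed maps on unoriented link Floer homology for cobordisms in $Y\times I$. We also show that, on the unoriented complex, ours is the only functorial extension of Zemke's maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Link Floer homology refines Heegaard Floer homology \cite{OS04} to an invariant of links in three-manifolds. It is due to Ozsv\'ath and Szab\'o \cite{OSK,OS08} and, for knots, also to Rasmussen \cite{Ras}. Counting every basepoint with the same variable $U$ gives the unoriented complex $CFL'$. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} used its homology $HFL'$ to bound the non-orientable four-ball genus.

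One would like surfaces in four-manifolds to induce maps on these invariants. For orientable surfaces this is well understood. Juh\'asz \cite{Juh} defined maps on the hat version. Zemke \cite{Z1} defined them on the full complex and computed their degrees \cite{Z2}. A related construction is due to Alishahi and Eftekhary \cite{AE20}.

For non-orientable surfaces, band maps on grid complexes appear in \cite{OSS}. Fan \cite{Fan} introduced disoriented link cobordisms and constructed functorial maps on $HFL'$. His theorem requires the four-manifold to be $Y\times I$, the $\Sp$-structure to be torsion, and the surface to satisfy a homological condition. He asked whether the maps exist for general four-manifolds, and whether there is a formula for their degree \cite[Question 1.2]{Fan}. His maps were applied in \cite{GM,BKST}. More recently, Nahm \cite{Nahm} defined band maps in arbitrary three-manifolds which form an exact triangle, and again raised the question of cobordism maps. To our knowledge, no maps have been constructed on these complexes for non-orientable surfaces in general four-manifolds. We construct them here.

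Following Fan, a \textbf{\textit{disoriented link}} $\cL$ is a link $L\subset Y$ cut into arcs whose orientations alternate. A \textbf{\textit{disoriented link cobordism}} $\fW=(W,F,A)$ is a properly embedded surface $F\subset W$, cut by a one-manifold $A$ into oriented faces, with the orientation reversing across $A$. Each face is colored by a variable of a polynomial ring $R$ over $\mathbb F_2$. The maps are indexed by a set $\Sp(W,F)$ of \textbf{\textit{twisted $\Sp$-structures}}. An orientation $\fo$ of $F$, if there is one, gives a bijection $\ft\mapsto\ft_\fo$ from this set to $\Sp(W)$. Precise definitions are in Section~\ref{sec:cat}.

\begin{thm}\label{thm:main}
Let $\fW=(W,F,A)$ be any colored disoriented link cobordism from $(Y^0,\cL^0)$ to $(Y^1,\cL^1)$, and let $\ft\in\Sp(W,F)$. There is a homotopy class of $R$-linear chain maps
\[
Z(\fW,\ft)\colon \CFL(Y^0,\cL^0,\ft|_{Y^0})\to\CFL(Y^1,\cL^1,\ft|_{Y^1})
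\]
with the following properties.
\begin{enumerate}[\upshape(1)]
\item It is invariant under diffeomorphisms of $(\fW,\ft)$ relative to the boundary.
\item Disjoint unions induce tensor products.
\item If $\fW$ is the composition of $\fW^1$ and $\fW^2$, then
\[
Z(\fW^2,\ft^2)\circ Z(\fW^1,\ft^1)\simeq\sum_{\ft|_{\fW^i}=\ft^i}Z(\fW,\ft).
\]
\item If $F$ is orientable, then for every orientation $\fo$ of $F$ the map $Z(\fW,\ft)$ is Zemke's map for $\ft_\fo$.
\end{enumerate}
\end{thm}

With a single color, $\CFL$ is $CFL'$. No condition is placed on the four-manifold, on the homology classes of the links and the surface, or on $c_1(\ft)$. The next theorem answers the second half of Fan's question.

\begin{thm}\label{thm:grading}
For framed links and torsion twisted $\Sp$-structures, the relative $\delta$-grading has an absolute $\mathbb Q$-valued lift with the following property. If $\ft$ is torsion on both ends of $\fW$, then $Z(\fW,\ft)$ is homogeneous of degree
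\[
d(\fW,\ft)=\frac{c_1(\ft)^2+e(F)-2\chi(W)-3\sigma(W)}{4}+\frac{\chi(F)}{2}.
\]
Here $e(F)$ is the normal Euler number relative to the framings. For a null-homologous oriented link with a Seifert framing, the lift is the average of the two Maslov gradings of \cite{Z2}.
\end{thm}

Let $M_\pm\subset B^4$ be the standard M\"obius band with unknotted boundary and $e(M_\pm)=\pm2$, divided by one non-separating arc. We write $\fW\#M_\pm$ for the result of replacing a small ball centered on $A$ by $(B^4,M_\pm)$.

\begin{thm}\label{thm:unique}
Use a single color, so that $R=\mathbb F_2[U]$.
\begin{enumerate}[\upshape(a)]
\item We have $Z(\fW\#M_+,\ft)\simeq Z(\fW,\ft)$ and $Z(\fW\#M_-,\ft)\simeq U\cdot Z(\fW,\ft)$.
\item Properties \textup{(1)--(4)} of Theorem~\ref{thm:main} determine $Z$.
\item If $W=Y\times I$ and $Y$ is an integer homology sphere, then $Z$ induces Fan's map on $HFL'$.
\end{enumerate}
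\end{thm}

Part (a) parallels a formula of Kronheimer and Mrowka in instanton homology \cite{KM}. The construction has three steps, and needs no new Cerf theory.

\begin{enumerate}[\textbf{Step} 1:]
\item We show that Zemke's maps do not depend on the orientation of the surface.
\item To a graph $\Gamma\subset F$ we assign a homology class $\Theta_\Gamma$ for the link on the boundary of its regular neighborhood. It is singled out by a filtration on a suitable Heegaard diagram.
\item We remove the neighborhood of a graph whose complement in $F$ is orientable, and insert $\Theta_\Gamma$ into Zemke's map for what remains. Enlarging the graph does not change the result.
\end{enumerate}

The diagrams in Step 2 are modeled on the connected sum diagrams of \cite{OSK}. The class $\Theta_\Gamma$ was suggested by the invariants of circle-invariant contact structures in \cite{HKM,Juh}, although we use no contact geometry.

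\subsection{The difference between orientable and non-orientable cobordisms}

The neighborhood of a one-sided curve in $F$ is a M\"obius band in $S^1\times D^3$. Its boundary is a knot which runs twice around $S^1\times S^2$. The complex of this knot has generators $\theta,\theta'$ with $\partial\theta=(U+V)\theta'$. The M\"obius band must be assigned $\theta$, which becomes a cycle only after setting $U=V$; the same generator underlies Fan's type I band maps. Moreover, the $\Sp$-structure $\fs_\w(\theta)$ is not torsion, so it does not extend over $S^1\times D^3$. This is why the $\Sp$-structures have to be twisted.

\subsection{Organization}

Section~\ref{sec:pre} recalls the oriented theory. Section~\ref{sec:cat} introduces twisted $\Sp$-structures and carries out Step 1. Section~\ref{sec:graphs} constructs $\Theta_\Gamma$, and Section~\ref{sec:gr} constructs the absolute grading. The three theorems are proved in Section~\ref{sec:fun}.

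\subsection{Further developments}

We work only in characteristic two. Theorem~\ref{thm:main} gives maps for every cobordism in every product $Y\times I$, but we have identified them with Fan's triangle counts only when $Y$ is a homology sphere. It would be interesting to make this identification in general, and to compare with the band maps of \cite{Nahm}.

\section{Preliminaries}\label{sec:pre}

Three- and four-manifolds are smooth, compact and oriented. They may be empty or disconnected, but each component must meet the link or surface under discussion.

\subsection{Link Floer homology}

Let $(L,\w,\z)$ be an oriented multi-based link in a closed three-manifold $Y$, and put $\OO=\w\cup\z$. A coloring assigns to each $o\in\OO$ a variable $X_o$ of $R$; repetitions are allowed. Given a diagram $(\Sigma,\al,\be,\OO)$, the complex $\CFL(Y,L,\fs)$ is freely generated over $R$ by the points $\x$ with $\fs_\w(\x)=\fs$, and
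\[
\partial\x=\sum_\y\sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}\#\big(\mathcal M(\phi)/\mathbb R\big)\prod_{o\in\OO}X_o^{n_o(\phi)}\,\y .
\]
The complex is curved: $\partial^2$ is multiplication by $\sum X_oX_{o'}$, summed over the arcs of $L\setminus\OO$, where $o,o'$ are the ends of the arc. Different diagrams are related by transition maps which are canonical up to homotopy \cite{JTZ,Z1}. Whenever it is well defined, the relative $\delta$-grading is
\[
\delta(\x)-\delta(\y)=\mu(\phi)-n_\OO(\phi),\qquad \phi\in\pi_2(\x,\y),
\]
and each variable has degree $-1$. We write $L_\alpha$ and $L_\beta$ for the parts of $L$ in the handlebodies $U_\alpha$ and $U_\beta$.

A periodic domain $P$, with arbitrary multiplicities at the basepoints, has index $\mu(P)=\langle c_1(\fs),[P]\rangle+2n_\w(P)$. We call a diagram \textbf{\textit{admissible}} if every nonzero $P$ of index zero has both positive and negative multiplicities; compare \cite{AE15}. For triples and quadruples we ask the same of sums of doubly periodic domains. There are then only finitely many nonnegative domains with given corners, index and $\Sp$-structure, since an infinite family would contain two with nonnegative difference. This finiteness is the only use of admissibility in the constructions recalled below. Strongly admissible diagrams are admissible, and an admissible diagram can be made strongly admissible by finger moves, which preserve admissibility. Allowing all admissible diagrams therefore changes neither the invariants nor the maps.

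\subsection{Maps for oriented cobordisms}\label{sec:zemke}

A decorated link cobordism consists of a cobordism $W$, a properly embedded oriented surface $F$, and a one-manifold $A\subset F$. We require that $A$ meets every component of $F$ and divides $F$ into subsurfaces $F_\w$ and $F_\z$. Each arc of $\partial F\setminus A$ contains one basepoint, of the corresponding type. The components of $F\setminus A$ are colored.

\begin{thm}[{\cite[Theorems A and B]{Z1}}]\label{thm:Z}
A colored decorated link cobordism and a structure $\fs\in\Sp(W)$ determine a homotopy class of chain maps $G(W,F,A,\fs)$. These maps are diffeomorphism invariant, assign the identity to products, and satisfy the composition law of Theorem~\ref{thm:main}\textup{(3)} for ordinary $\Sp$-structures.
\end{thm}

We need the maps for the following elementary cobordisms \cite[\S\S4--7]{Z1}.

\begin{enumerate}[(E1)]
\item A diffeomorphism induces the tautological map. A zero-handle or four-handle containing a standard disk with one dividing arc adds or removes the tensor factor $R$ of a doubly based unknot.
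\item A one-handle away from the link adds a tube to $\Sigma$, with two isotopic meridians meeting in points $\theta^\pm$. Its map is $\x\mapsto\x\times\theta^+$. The three-handle map sends $\x\times\theta^+$ to $0$ and $\x\times\theta^-$ to $\x$.
\item Two-handles away from the link are described by a subordinate triple $(\Sigma,\al,\be,\ga)$. The map counts triangles $\psi$ of index zero with $\fs_\w(\psi)=\fs$ and with a corner at the top generator $\Theta\in\mathbb T_\beta\cap\mathbb T_\gamma$.
\item Let $B\subset U_\beta$ be an oriented band joining two distinct arcs of $L_\beta$. In a subordinate triple, $(\al,\be)$ and $(\al,\ga)$ represent $L$ and $L(B)$. All $\beta$-curves but the last bound disks missing $L\cup B$, and the corresponding $\gamma$-curves are small translates. The last $\beta$- and $\gamma$-curves meet in two points. Two generators in $\mathbb T_\beta\cap\mathbb T_\gamma$ have maximal $\delta$-grading. Let $o$ be an endpoint of one of the two arcs which lies in the component of $F\setminus A$ containing the saddle. Let $\Theta$ be the maximal generator from which there is a domain to the other one with multiplicity one at $o$ and zero at all other basepoints. The map counts all triangles of index zero with a corner at $\Theta$. Bands in $U_\alpha$ are treated in the same way.
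\end{enumerate}

In the notation of \cite{Z1}, the generator in (E4) is $\Theta^\z$ if the saddle lies in $F_\w$, and $\Theta^\w$ otherwise. These formulas show that disjoint unions induce tensor products.

A birth is a zero-handle followed by a one-handle. A quasi-stabilization is a birth followed by a band, and dually for deaths and quasi-destabilizations. Hence the decompositions used in \cite{Z1} express every $G(W,F,A,\fs)$ as a composition of the maps above. All the two-handles are attached at once, so that $\fs$ is determined by its restrictions to the pieces.

\begin{lem}\label{lem:disk}
Let $D_k\subset B^4$ be the standard disk, decorated so that its $\z$-subsurface consists of $k\geq1$ bigons along the boundary. Its boundary has a diagram with $2^{k-1}$ generators, all in the same $\delta$-grading. Exactly one of them, $\theta_k$, has maximal $\gr_\z$, and the map of $D_k$ sends $1$ to $\theta_k$.
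\end{lem}

\begin{proof}
The disk is a zero-handle followed by $k-1$ quasi-stabilizations $T^+$. Each of these adds two curves meeting in two points $\theta^\z,\theta^\w$. There is a bigon from $\theta^\z$ to $\theta^\w$ covering only the new $\w$-basepoint, and $T^+(\x)=\x\times\theta^\z$ by \cite[\S4]{Z1}.
\end{proof}

\subsection{Maslov gradings}\label{sec:maslov}

By \cite[Theorem 1.4]{Z2}, if $\fs$ is torsion on both ends, then $G$ shifts the absolute grading $\gr_\w$ by
\[
d_\w=\frac{c_1(\fs)^2-2\chi(W)-3\sigma(W)}4+\chi(F_\w)-\frac{|\w^0|+|\w^1|}2 .
\]
The same holds for $\gr_\z$, with $\fs-\PD[F]$ and $F_\z$ in place of $\fs$ and $F_\w$. As in \cite[\S7]{OS06}, this is proved at the level of homology classes. That is,
\begin{equation}\label{eq:maslov}
\gr_\w(\y)-\gr_\w(\x)=d_\w-\mu(\psi)+2n_\w(\psi)
\end{equation}
for every class $\psi\in\pi_2(\x,\Theta,\y)$ with torsion ends in a triple for a handleslide, an isotopy, a surgery or a band. By conjugation symmetry, the triple may change either $\al$ or $\be$.

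\section{Link categories}\label{sec:cat}

\subsection{Disoriented links}

The following definitions are those of \cite{Fan}, with colors added.

\begin{defn}
A \textbf{\textit{disoriented link}} $\cL$ is a link $L\subset Y$ with points $\mathbf p$ and $\mathbf q$ which alternate along, and meet, every component. The arcs between these points are oriented from $\mathbf q$ to $\mathbf p$, and each arc is colored.

A \textbf{\textit{disoriented link cobordism}} $\fW=(W,F,A)$ consists of a cobordism $(W,F)$ from $(Y^0,L^0)$ to $(Y^1,L^1)$ and a properly embedded one-manifold $A\subset F$. We require that $A$ meets every component of $F$ and ends at the marked points. The components of $F\setminus A$, called \textbf{\textit{faces}}, are oriented and colored. The orientation reverses across $A$. The faces induce the given orientations on the arcs of $\cL^1$, the opposite orientations on the arcs of $\cL^0$, and the given colors on both.
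\end{defn}

We call $\fW$ orientable if $F$ is. To form diagrams for $\cL$, put a basepoint in the middle of each arc and require that $\mathbf p\subset U_\alpha$ and $\mathbf q\subset U_\beta$.

An orientation $\fo$ of $L$ labels a basepoint $\w$ if $\fo$ agrees with the orientation of its arc, and $\z$ otherwise. In the same way, an orientation of $F$ labels the faces and makes $\fW$ a decorated link cobordism. Every decorated link cobordism arises in this way. Changing the orientation changes the labels, but not the diagrams.

\subsection{Twisted $\Sp$-structures}

Let $X$ have dimension three or four, and let $F\subset X$ be properly embedded of codimension two.

\begin{defn}
A \textbf{\textit{twisted $\Sp$-structure}} is an isomorphism class of pairs $\ft=(E,\varsigma)$. Here $E$ is a complex line bundle on $X$, and $\varsigma$ is a spin structure on $(TX\oplus E)|_{X\setminus F}$ which extends over no meridional disk of $F$. We write $\Sp(X,F)$ for the set of these. We put $c_1(\ft)=c_1(E)$, and call $\ft$ torsion if this class is torsion.
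\end{defn}

For empty $F$ this is a standard description of $\Sp(X)$. The definition is adapted from the theory of characteristic surfaces \cite{KT}. For links, related notions are the map $\fs_\delta$ of \cite{Fan} and the orbifold $\Sp$-structures of \cite{Nahm}.

\begin{lem}\label{lem:spinc}
The set $\Sp(X,F)$ is nonempty if and only if $\PD[F]\in H^2(X;\mathbb Z/2)$ has an integral lift, and it is then an $H^2(X;\mathbb Z)$-torsor. An orientation $\fo$ of $F$ gives an equivariant bijection $\ft\mapsto\ft_\fo$ onto $\Sp(X)$, with
\[
c_1(\ft_\fo)=c_1(\ft)+\PD[F].
\]
If $\fo'$ is obtained by reversing a union $F'$ of components, then $\ft_{\fo'}=\ft_\fo-\PD[F']$.
\end{lem}

\begin{proof}
Given $E$, a spin structure $\varsigma$ as above exists exactly when $w_2(X)+c_1(E)\equiv\PD[F]$ modulo two. Since $w_2(X)$ has an integral lift, the first claim follows. A line bundle $D$ acts by $E\mapsto E\otimes D^2$. Two pairs $(E,\varsigma)$ and $(E',\varsigma')$ differ by a square root of $E'\otimes E^{-1}$ on $X\setminus F$. This root extends over $F$, because neither spin structure does. Thus the action is free and transitive.

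An orientation gives a line bundle $\mathcal O(F)$ with a section vanishing transversely along $F$. The section trivializes the bundle off $F$, with winding number one on each meridian. Hence $\varsigma$ extends to a spin structure on $TX\oplus(E\otimes\mathcal O(F))$, and this defines $\ft_\fo$. Reversing $F'$ tensors $\mathcal O(F)$ with $\mathcal O(F')^{-2}$.
\end{proof}

Restriction of twisted structures is equivariant. Structures on two pieces which agree on the common boundary can be glued. Note that in $Y\times I$ each twisted structure on one end extends uniquely, whatever the surface is.

\subsection{Forgetting the orientation}

For a generator $\x$ we have $\fs_\w(\x)-\fs_\z(\x)=\PD[L]$, and for a triangle in a surgery triple we have $\fs_\w(\psi)-\fs_\z(\psi)=\PD[F]$ \cite[\S3]{Z2}. Let $\w'$ be the set obtained from $\w$ by reversing some components $L'$, or $F'$. Apply these formulas with $\w'$ in place of $\z$, after moving each point of $\w\cap\w'$ slightly within its region. The unchanged components become small unknots, so
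\[
\fs_\w(\x)-\fs_{\w'}(\x)=\PD[L'],\qquad \fs_\w(\psi)-\fs_{\w'}(\psi)=\PD[F'].
\]
By Lemma~\ref{lem:spinc}, the equations $\ft(\x)_\fo=\fs_\w(\x)$ and $\ft(\psi)_\fo=\fs_\w(\psi)$ define twisted structures which do not depend on $\fo$. Averaging the index formulas for $\w$ and $\z$ gives
\begin{equation}\label{eq:periodic}
\mu(P)=\langle c_1(\ft),[P]\rangle+n_\OO(P).
\end{equation}
So admissibility does not depend on $\fo$, and the relative $\delta$-grading exists when $\ft$ is torsion.

\begin{prop}\label{prop:or}
The complex $\CFL(Y,\cL,\ft):=\CFL(Y,L,\ft_\fo)$ and its transition maps do not depend on $\fo$. If $\fW$ is orientable, then $G(\fW,\ft):=G(W,F,A,\ft_\fo)$ does not depend on the orientation $\fo$ of $F$.
\end{prop}

\begin{proof}
The generators and the differential do not involve the labels. The transition maps are composed of stabilization maps, continuation maps, and triangle maps with a corner at the generator of maximal $\delta$-grading. These do not involve the labels either.

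For the second claim, use the same decomposition into elementary cobordisms for both orientations. We stated (E1), (E2) and (E4) without reference to the labels. In (E3), the triangles counted are those with $\ft(\psi)=\ft$. Hence the two compositions agree term by term.
\end{proof}

Thus $G$ satisfies (1)--(3) of Theorem~\ref{thm:main}, provided that in (3) the composite is orientable.

\section{Heegaard diagrams for graphs}\label{sec:graphs}

\subsection{Neighborhoods of graphs}

Fix a disoriented link cobordism $(W,F,A)$.

\begin{defn}
A finite graph $\Gamma\subset\operatorname{int}F$ is \textbf{\textit{tame}} if its vertices miss $A$, its edges are transverse to $A$, and cutting it at $\Gamma\cap A$ leaves a union of trees, each with at least one leaf on $A$.
\end{defn}

Let $(N,S)$ be a regular neighborhood of a tame graph $\Gamma$ in $(W,F)$. At each point of $\Gamma\cap A$ there is a transverse three-ball in $N$ which meets $S$ in an arc of $A$. We call these the \textbf{\textit{cutting balls}}. Their arcs make up $A\cap S$, and all these data are unique up to isotopy. Every component of $\partial S$ meets $A$. So $\mathfrak N_\Gamma=(N,S,A\cap S)$ is a disoriented link cobordism from the empty set to a disoriented link $\cL_\Gamma\subset\partial N$. Each arc of $A\cap S$ contributes two equal terms to $\partial^2$, so $\partial^2=0$ for $\cL_\Gamma$.

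Since $N$ retracts to a graph, $(N,S)$ has exactly one twisted structure. Its restriction $\ft_0$ is the only torsion structure on $(\partial N,\partial S)$.

Now cut $N$ along the cutting balls. A tree with $k$ leaves on $A$ gives a standard disk in $B^4$, oriented as part of a face. Its boundary is an oriented unknot consisting of $k$ arcs of $\cL_\Gamma$ and $k$ arcs of $A$. Put a $\w$-basepoint on each arc of the first kind and a $\z$-basepoint on each arc of the second kind. This gives an oriented link $L^\circ$ in a disjoint union of three-spheres. Its $\z$-basepoints come in pairs, one pair for each cutting ball.

Let $\cH^\circ$ be an admissible diagram for $L^\circ$ which meets each copy of each cutting ball in an equatorial disk containing no curves. Remove these disks and glue their boundaries in pairs. The result is a diagram $\cH$ for $\cL_\Gamma$, with the same curves and generators as $\cH^\circ$, and with basepoint set $\OO=\w$. We call $\cH$ the \textbf{\textit{glued diagram}}. Each pair of $\z$-basepoints has been replaced by a tube.

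\subsection{The filtration}

A domain $\phi$ of $\cH$ is the same as a domain $\phi^\circ$ of $\cH^\circ$ with equal multiplicities at paired points. Let $m(\phi)$ be the sum of its multiplicities on the tubes. Gluing lowers the Euler measure by $2m(\phi)$. The index formulas of \cite{Lip,Sar} therefore give, for bigons and for triangles,
\begin{equation}\label{eq:index}
\mu(\phi^\circ)=\mu(\phi)+2m(\phi),\qquad n_\z(\phi^\circ)=2m(\phi).
\end{equation}
In particular, $\mu-n_\OO$ takes the same value on $\phi$ as $\mu-n_\w-n_\z$ does on $\phi^\circ$.

Any two generators of $\cH^\circ$ are joined by a domain. By adding components of the complement of the $\alpha$-curves, we can make its multiplicities at $\z$ vanish. So all generators of $\cH$ represent the same structure, and by \eqref{eq:periodic} this structure is $\ft_0$. A nonnegative periodic domain of $\cH$ of index zero misses $\w$, and so vanishes by the admissibility of $\cH^\circ$. Thus $\cH$ is admissible. The same argument applies to triples.

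Let $(C^\circ,\partial_0)$ be the complex of $\cH^\circ$ with the $\z$-variables set to zero. It is bigraded by $(\delta,h)$, where $h=\gr_\z$, and the variables have bidegree $(-1,0)$. The complex of $\cH$ has the same underlying module. Choose the almost complex structures to agree away from the tubes and to be split near them. A holomorphic curve has $m\geq0$, and those with $m=0$ are exactly the curves counted by $\partial_0$. By \eqref{eq:index},
\[
\partial=\partial_0+\partial_1+\partial_2+\cdots,\qquad \deg\partial_m=(-1,2m-1),
\]
where $\partial_m$ counts the curves with $m(\phi)=m$. This discussion applies to any link in a union of three-spheres whose $\z$-basepoints are paired.

\begin{lem}\label{lem:filtered}
Let $f^\circ$ be the map on $C^\circ$ induced by one of the following operations, performed away from the cutting balls:
\begin{enumerate}[\upshape(i)]
\item a Heegaard move or a change of almost complex structure;
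\item a one-handle joining two different spheres;
\item an oriented band in $U_\beta$ with its saddle in the $\w$-subsurface, such that the band cobordism is still orientable after gluing.
\end{enumerate}
Then the map of the same operation on the glued diagrams has the form $f=\sum_{m\geq0}f_m$, where $f_0=f^\circ$ and $\deg f_m=\deg f^\circ+(0,2m)$.
\end{lem}

\begin{proof}
For stabilizations and one-handles, take necks long enough for both diagrams. Then $f$ and $f^\circ$ are given by the same formula on generators. The other maps in (i) count bigons or triangles of index zero, and the top generator $\Theta$ is the same before and after gluing.

In case (iii), the band joins two arcs of $L_\beta$ which remain distinct after gluing. Otherwise it would join two adjacent arcs of the disoriented link within one face, and the cobordism would be non-orientable. The disks in (E4) can be taken to miss the cutting balls. Hence a subordinate triple remains subordinate after gluing. Gluing preserves the relative $\delta$-grading on $\mathbb T_\beta\cap\mathbb T_\gamma$. The domain which singles out $\Theta$ has multiplicity zero at $\z$, so it is also a domain in the glued triple. Thus $\Theta$ is again the same in both triples.

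In each case, let $f_m$ count the classes $\psi$ with $m(\psi)=m$. Then $f_0=f^\circ$. By \eqref{eq:index}, such a class has $\mu(\psi^\circ)=n_\z(\psi^\circ)=2m$. Relative to $\deg f^\circ$, it changes $\delta$ by $-\mu(\psi^\circ)+n_\z(\psi^\circ)=0$, and it changes $h$ by $-\mu(\psi^\circ)+2n_\z(\psi^\circ)=2m$.
\end{proof}

\subsection{Choice of generators}

Let $\Theta^\circ\in H_*(C^\circ)$ be the image of $1$ under the map of the disks $D_k$ bounded by the components of $L^\circ$. This makes sense because the $\w$-basepoints on one component all have the same color. Shift the bigrading so that $\Theta^\circ$ lies in bidegree $(0,0)$. By Lemma~\ref{lem:disk},
\begin{equation}\label{eq:vanish}
H_*(C^\circ)\text{ vanishes in all bidegrees with }h>0 .
\end{equation}
A \textbf{\textit{leading cycle}} is a $\partial$-cycle $\xi_0+\xi_1+\cdots$, where $\xi_m$ has bidegree $(0,2m)$ and $\xi_0$ represents $\Theta^\circ$.

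\begin{lem}\label{lem:theta}
Leading cycles exist, and they all represent the same class
\[
\Theta_\Gamma\in H_*\big(\CFL(\partial N,\cL_\Gamma,\ft_0)\big).
\]
This class is nonzero, homogeneous, and independent of $\cH^\circ$.
\end{lem}

\begin{proof}
Suppose $\xi_0,\dots,\xi_{m-1}$ have been chosen so that the boundary of their sum has no terms with $h<2m-1$. Since $\partial^2=0$, the term with $h=2m-1$ is a $\partial_0$-cycle. By \eqref{eq:vanish} it equals $\partial_0\xi_m$ for some $\xi_m$. The process stops, because each $\delta$-grading is finite dimensional.

The lowest term of the difference of two leading cycles has the form $\partial_0\eta$. For $h=0$ this holds by definition, and for $h>0$ it follows from \eqref{eq:vanish}. Subtracting $\partial\eta$ and repeating shows that the difference is a boundary.

The cutting balls are neighborhoods of arcs of $L^\circ$. So any two choices of $\cH^\circ$ are related by Heegaard moves away from these balls. By Lemma~\ref{lem:filtered}, the transition maps carry leading cycles to leading cycles. Finally, use the diagrams of Lemma~\ref{lem:disk}. The product of the generators $\theta_k$ is then a leading cycle. It is not a boundary, since it has maximal $\delta$-grading.
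\end{proof}

For the empty graph we put $\Theta_\emptyset=1$.

\begin{prop}\label{prop:grow}
Let $\Gamma\subset\Gamma'$ be tame graphs, with $N\subset\operatorname{int}N'$. Suppose that the cobordism $\mathfrak N_{\Gamma'}\setminus\mathfrak N_\Gamma$ is orientable. Then its map $G$, for the structure restricted from $N'$, sends $\Theta_\Gamma$ to $\Theta_{\Gamma'}$.
\end{prop}

\begin{proof}
We build $\Gamma'$ from $\Gamma$ in stages. First add a short isolated edge through each point of $(\Gamma'\setminus\Gamma)\cap A$. Next add, one at a time, arcs of $\Gamma'$ which lie in a face and join two distinct trees of the current graph. When no such arc is left, the rest of $\Gamma'$ consists of dangling trees, which do not change the neighborhood. All the intermediate graphs are tame, and the cobordisms between them are orientable. These cobordisms consist of zero- and one-handles, so the composition law has a single term. It is therefore enough to treat one stage.

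An isolated edge is a zero-handle as in (E1). It adds two doubly based unknots to $L^\circ$, each with a single generator, so the claim is immediate.

An arc joining two trees is a one-handle followed by a band through that handle. We place the feet of the band on $L_\beta$. On $L^\circ$, the handle joins two different spheres. The band is oriented and has its saddle in the $\w$-subsurface, because it lies in the same face as the two trees. This cobordism joins disks $D_k$ and $D_{k'}$ to form $D_{k+k'}$. By Theorem~\ref{thm:Z}, its map $f^\circ$ sends $\Theta^\circ$ for the smaller graph to $\Theta^\circ$ for the larger one. By Lemma~\ref{lem:filtered}, the map on the glued diagrams sends a leading cycle to a leading cycle.
\end{proof}

\subsection{An example: the M\"obius band}

Let $c$ be a one-sided circle which meets $A$ once, and denote the color of its face by $U$. Then $N=S^1\times D^3$ and $S$ is a M\"obius band. The link $L^\circ$ is an unknot with four basepoints. The glued diagram is a torus with isotopic curves $\alpha$ and $\beta$ meeting in two points $\theta,\theta'$. There are two bigons $B_1,B_2$ from $\theta$ to $\theta'$, each containing one basepoint. By Lemma~\ref{lem:disk}, $\Theta_c=[\theta]$.

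\begin{lem}\label{lem:mobius}
There are two ways to attach a two-handle to $\mathfrak N_c$, away from $\partial S$, with the following properties. Each gives one of the pairs $(B^4,M_\pm)$, and the two maps send $\Theta_c$ to $1$ and to $U$, respectively.
\end{lem}

\begin{proof}
Let $\gamma$ be a curve meeting each of $\alpha$ and $\beta$ once and running across $B_1$. It can pass on either side of the basepoint in $B_1$. In both cases $(\alpha,\beta,\gamma)$ is a surgery triple, and $(\alpha,\gamma)$ is a diagram for the unknot in $S^3$ with one generator.

The surgery curve can be taken to meet each sphere $\{t\}\times S^2$ once. So the handle cancels the one-handle of $N$. The complement of the surgery curve is a solid torus in which $\partial S$ is a closed two-strand braid, and $S$ is obtained by pushing the obvious M\"obius band into $N$. The result is thus the standard M\"obius band of a torus knot $T_{2,j}$. This knot is trivial, so $j=\pm1$.

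The part of $B_1$ between $\theta$ and $\gamma$ is an embedded triangle $\psi$ with incoming corner $\theta$. The other classes of index zero with the same corners are $\psi+a(B_1-B_2)$ with $a\neq0$, and each has a negative multiplicity. Thus $\theta$ is sent to $U^{n_\OO(\psi)}$. The two choices of $\gamma$ give $n_\OO(\psi)=0$ and $n_\OO(\psi)=1$.
\end{proof}

\section{Gradings for orientable cobordisms}\label{sec:gr}

The links $\cL_\Gamma$ need not be rationally null-homologous, so $\gr_\w$ and $\gr_\z$ may fail to exist even when $\ft$ is torsion. We extend their average by a surgery argument in the manner of \cite{OS06,Z2}. Note that $d(\fW,\ft)$ is additive under compositions along torsion structures.

\begin{prop}\label{prop:gr}
There are absolute gradings as in Theorem~\ref{thm:grading} for which $G(\fW,\ft)$ has degree $d(\fW,\ft)$ whenever $\fW$ is orientable and $\ft$ is torsion on both ends.
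\end{prop}

\begin{proof}
If a graded complex becomes acyclic when all variables are set to zero, then it is contractible. Any map which factors through it is null-homotopic, so we may ignore such complexes. For the others, the transition maps identify the lifts of the relative grading on different diagrams, independently of the sequence of moves. We orient all links and surfaces until Step 5.

\emph{Step 1: The rational case.}
Call $(Y,L,\ft)$ \emph{rational} if both $\ft$ and $[L]$ are torsion. Then $\gr_\w$ and $\gr_\z$ are defined. Let $\ell\in\mathbb Q$ be the linking number of $L$ with its framed push-off, and put
\[
\delta=\tfrac12(\gr_\w+\gr_\z)+\tfrac14\ell .
\]
For a cobordism with rational ends and $\fs=\ft_\fo$, we have
\begin{gather*}
e(F)=[F]^2+\ell^1-\ell^0,\qquad
\chi(F_\w)+\chi(F_\z)=\chi(F)+|\w^0|+|\w^1|,\\
c_1(\fs)^2+c_1(\fs-\PD[F])^2=2c_1(\ft)^2+2[F]^2 .
\end{gather*}
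By Section~\ref{sec:maslov}, the map $G$ has degree $d$. Moreover, \eqref{eq:maslov} gives
\begin{equation}\label{eq:delta}
\delta(\y)-\delta(\x)=d(\fW,\ft(\psi))-\mu(\psi)+n_\OO(\psi),\qquad\psi\in\pi_2(\x,\Theta,\y).
\end{equation}

\emph{Step 2: Commuting squares.}
Consider a triple for a handleslide, an isotopy, a surgery or an oriented band, together with a structure on its cobordism which is torsion at both ends. Finger moves destroy neither generators nor classes of triangles, so we may assume that every structure which occurs is represented. Two triangles representing the same structure differ by bigons. Hence \eqref{eq:delta} defines a bijection from the lifts of the relative grading on the incoming diagram to those on the outgoing diagram. Step 1 says that, for rational ends, this bijection preserves $\delta$.

Let $(\Sigma,\al',\al,\be,\be')$ be a quadruple in which $\al\to\al'$ is a surgery and $\be\to\be'$ is any of the four moves. Two structures on these cobordisms which agree on the common incoming end extend to the cobordism which performs both moves. Suppose that the extension is torsion on all four three-manifolds. Then the square formed by the four bijections commutes. Indeed, a rectangle representing the extension decomposes into two triangles in both ways \cite[\S8]{OS04}, and $\mu$, $n_\OO$ and $d$ are all additive. The same holds with the roles of $\al$ and $\be$ exchanged.

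\emph{Step 3: The definition.}
A \emph{resolution} is a surgery triple whose outgoing end is a union of rational homology spheres. Given $(\Sigma,\be,\OO)$ and finitely many systems $\al_i$, we claim that after handleslides of $\be$ there is a surgery $\be\to\be'$ which resolves every $(\al_i,\be)$.

We may take $\Sigma$ connected, of genus $g$. Arrange that all $\beta$-curves except $\beta_1,\dots,\beta_g$ bound disks in $\Sigma$, and choose disjoint dual curves $b_1,\dots,b_g$. Replace $\beta_j$ by the curve obtained by twisting $b_j$ along $\beta_j$ a total of $t$ times. The first homology of the resulting manifold is presented by a matrix $P_i+tQ_i$, where $P_i$ and $Q_i$ record the intersections of a basis of the span of $\al_i$ with the $b_j$ and the $\beta_j$. This span is Lagrangian, so $\det(P_i+\sqrt{-1}\,Q_i)\neq0$. Hence $\det(P_i+tQ_i)\neq0$ for all large $t$, which proves the claim. The same claim holds for $\al$.

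A structure $\ft$ extends over the trace of any surgery. Define $\delta$ by pulling back the grading of Step 1 along a resolution and an extension of $\ft$. We make three observations.
\begin{itemize}
\item By Step 2, the grading given by a resolution $\al\to\al'$ is unaffected by handleslides and isotopies of $\be$. The same holds with $\al$ and $\be$ exchanged.
\item It is unaffected by stabilization. To see this, add a multiple of $[\Sigma]$ to $\psi$ so that it misses the stabilization point, and extend it by a small triangle.
\item Suppose that $\al\to\al'$ and $\be\to\be'$ are resolutions and that $(\al',\be')$ also represents a union of rational homology spheres. By Step 2 the two resolutions give the same grading, for any extensions of $\ft$.
\end{itemize}
Now let $\al_1\to\al_1'$ and $\al_2\to\al_2'$ be two resolutions. By the first two observations, we may assume that they have the same $\Sigma$ and $\be$. Choose $\be'$ resolving $\al_1,\al_1',\al_2,\al_2'$ at once. By the third observation, each of the two gradings equals the one given by $\be'$. The latter is unaffected by the moves from $\al_1$ to $\al_2$. So $\delta$ is well defined, and it agrees with Step 1 in the rational case.

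\emph{Step 4: Elementary cobordisms.}
Given a surgery or a band $\be\to\be'$ with torsion ends, choose $\al'$ resolving both ends. Step 2 shows that \eqref{eq:delta} holds, so the triangle map has degree $d$. Bands in $U_\alpha$ are symmetric.

For a one-handle, put its feet next to $\w$-basepoints and choose a resolution of the incoming end. Adding components of $\Sigma\setminus\al$, choose $\psi$ with multiplicity zero at $\w$. Extend the triple over the new tube by three isotopic meridians, and extend $\psi$ by a small triangle. The new triple is a surgery triple with rational outgoing end. Comparing \eqref{eq:delta} for the two triples gives
\[
\delta(\x\times\theta^+)-\delta(\x)=\delta(\y\times\theta^+)-\delta(\y).
\]
The right side is the required degree, by Step 1. The same comparison treats three-handles, and (E1) is immediate.

In the decomposition of Section~\ref{sec:zemke}, the class $c_1(\ft)$ on the part before the two-handles is determined by its restriction to $Y^0$. On the part after them it is determined by its restriction to $Y^1$. All intermediate structures are therefore torsion, and $G$ has degree $d$.

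\emph{Step 5: Orientations.}
Equation \eqref{eq:delta} does not involve the orientation of the link. Every link in a connected three-manifold is obtained from an unlink in $S^3$ by surgery in its complement. So it suffices to show that $\delta$ is independent of the orientation for an unlink. The unlink bounds a union of standard disks, built from zero-handles, one-handles and quasi-stabilizations, whose map sends $1$ to a generator of maximal grading. This nonzero class is independent of the orientation by Proposition~\ref{prop:or}, and it has degree $d$ for every orientation.
\end{proof}

\section{Functoriality}\label{sec:fun}

\subsection{Spines and moves between them}

\begin{defn}
A \textbf{\textit{spine}} of $\fW$ is a tame graph $\Gamma$ such that $F\setminus\Gamma$ is orientable.
\end{defn}

Consider an arc in a face which runs from an edge of $\Gamma$ to $A$ and is otherwise disjoint from $\Gamma$. A \textbf{\textit{finger move}} pushes the edge along this arc and across $A$. If $\Gamma$ is a spine and $\Gamma^f$ is the result, then both $\Gamma^f$ and $\Gamma\cup\Gamma^f$ are spines. Indeed, the only new cycle in the union crosses $A$, and each new tree has a leaf on $A$.

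\begin{lem}\label{lem:spines}
Every $\fW$ has a spine consisting of disjoint circles. Any two spines become subgraphs of a common spine after finger moves and isotopies preserving $A$.
\end{lem}

\begin{proof}
Choose disjoint circles in the interior of $F$ with orientable complement. Since $A$ meets every component of $F$, we can isotope them so that each circle meets $A$ transversely.

Given two spines, put them in general position and let $\Lambda$ be their union. Push fingers of $A$ across $\Lambda$ until every edge of $\Lambda$ meets $A$. Then $\Lambda$ is tame, and hence is a spine. Now apply the inverse isotopy to $\Lambda$, keeping $A$ fixed. Each of the two spines changes by finger moves and isotopies preserving $A$.
\end{proof}

\subsection{Construction and invariance of the maps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Definition.}
Let $\Gamma$ be a spine. Removing the interior of $N$ gives an orientable disoriented link cobordism $\fW_\Gamma$ from $(Y^0,\cL^0)\sqcup(\partial N,\cL_\Gamma)$ to $(Y^1,\cL^1)$. Every component of its surface meets $A$, because every component of $\partial S$ does. We have $H^2(N,\partial N)=0$. Hence restriction identifies $\Sp(W,F)$ with the set of structures on $\fW_\Gamma$ which restrict to $\ft_0$ on $\partial N$. Choose a cycle $\xi$ representing $\Theta_\Gamma$, and define
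\[
Z_\Gamma(\fW,\ft)(\x)=G(\fW_\Gamma,\ft)(\x\otimes\xi).
\]
This is a chain map, and its homotopy class does not depend on $\xi$. By Theorem~\ref{thm:Z} and Lemma~\ref{lem:theta}, it is invariant under diffeomorphisms of $(\fW,\ft,\Gamma)$ relative to the boundary. In particular, it is unchanged by isotopies of $\Gamma$ preserving $A$.

\emph{Step 2: Enlarging the spine.}
Let $\Gamma\subset\Gamma'$ be spines. The cobordism $\mathfrak N_{\Gamma'}\setminus\mathfrak N_\Gamma$ is part of $\fW_\Gamma$, so it is orientable. The cobordism $\fW_\Gamma$ is obtained by gluing it to $\fW_{\Gamma'}$. By Step 1, the composition law for this gluing has a single term. Proposition~\ref{prop:grow} now gives
\[
Z_\Gamma(\fW,\ft)\simeq G(\fW_{\Gamma'},\ft)\big(\,\cdot\otimes G(\mathfrak N_{\Gamma'}\setminus\mathfrak N_\Gamma)(\xi)\big)\simeq Z_{\Gamma'}(\fW,\ft).
\]

\emph{Step 3: Independence of the spine.}
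Step 2, applied to $\Gamma\subset\Gamma\cup\Gamma^f\supset\Gamma^f$, shows that finger moves do not change the map. By Lemma~\ref{lem:spines} and Step 2 again, all spines give the same map $Z(\fW,\ft)$. Properties (1) and (2) follow. If $F$ is orientable, the empty graph is a spine, and (4) follows from Proposition~\ref{prop:or}.

\emph{Step 4: Composition.}
Let $\fW^1$ and $\fW^2$ be glued along $(Y,\cL)$, and choose spines $\Gamma_1$ and $\Gamma_2$ for them. Add to $\Gamma_1$ a parallel copy of $L$ in a collar of the outgoing end. It is still a spine, since each component of the copy meets $A$. Now $\Gamma=\Gamma_1\cup\Gamma_2$ is a spine of $\fW$, because the copy of $L$ separates $F\setminus\Gamma$ into two orientable parts.

The orientable cobordism $\fW_\Gamma$ is obtained by gluing $\fW^1_{\Gamma_1}$ to $\fW^2_{\Gamma_2}$, and $\Theta_\Gamma=\Theta_{\Gamma_1}\otimes\Theta_{\Gamma_2}$. Apply the composition law for $G$. By Step 1, its terms correspond exactly to the structures on $(W,F)$ which restrict to $\ft^1$ and $\ft^2$. This proves (3).
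\end{proof}

\subsection{The grading shift}

\begin{proof}[Proof of Theorem~\ref{thm:grading}]
Use the gradings of Proposition~\ref{prop:gr}. For a tame graph $\Gamma$, put
\[
\epsilon(\Gamma)=\delta(\Theta_\Gamma)-d(\mathfrak N_\Gamma).
\]
This does not depend on the framing of $\partial S$, since a twist changes both terms by $1/4$. Choose a spine consisting of disjoint circles. By Proposition~\ref{prop:gr} and the additivity of $d$, it is enough to prove that $\epsilon(c)=0$ for each tame circle $c$.

The classes $\Theta_\Gamma$ are nonzero. Hence $\epsilon(\Gamma)=\epsilon(\Gamma')$ in the situation of Proposition~\ref{prop:grow}. If $c$ is two-sided, this gives $\epsilon(c)=\epsilon(\emptyset)=0$.

If $c$ is one-sided, it meets $A$ in an odd number $k$ of points, and $\epsilon(c)$ is a number $\epsilon_k$ depending only on $k$. Perform a finger move on $c$ inside a M\"obius band. Both $c$ and $c^f$ have orientable complement in a neighborhood of $c\cup c^f$. Therefore $\epsilon_k=\epsilon(c\cup c^f)=\epsilon_{k+2}$, and it remains to find $\epsilon_1$.

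Let $e_0,e_1\in\{\pm2\}$ be the Euler numbers of the M\"obius bands of Lemma~\ref{lem:mobius} whose maps give $1$ and $U$. A M\"obius band in $B^4$ with Euler number $e$ has $d=(e-2)/4$. The generator for the Seifert-framed unknot has degree zero. Proposition~\ref{prop:gr}, applied to the two-handles, gives
\[
0=\epsilon_1+\frac{e_0-2}4,\qquad -1=\epsilon_1+\frac{e_1-2}4 .
\]
Thus $e_0-e_1=4$, which forces $e_0=2$, $e_1=-2$ and $\epsilon_1=0$.
\end{proof}

\subsection{Uniqueness, and a comparison with Fan's maps}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(a) The last proof shows that $Z(B^4,M_+)=1$ and $Z(B^4,M_-)=U$. The standard disk induces $1$. Apply the composition law to the boundary of the ball which is replaced.

(b) Let $Z'$ satisfy (1)--(4). Call $\fW$ \emph{even} if each non-orientable component of $F$ has an even number of crosscaps. Such a component is a connected sum of Klein bottles with some disks removed, so $\fW$ has a spine $\Gamma$ consisting of two-sided circles. Then $\mathfrak N_\Gamma$ and $\fW_\Gamma$ are both orientable. Properties (2)--(4) give $Z'(\fW,\ft)\simeq Z(\fW,\ft)$ for even $\fW$.

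Put $a=Z'(B^4,M_+)\in\mathbb F_2[U]$. As in (a), we have $Z'(\fW\#M_+,\ft)\simeq a\,Z'(\fW,\ft)$ for every $\fW$. The standard disk with two copies of $M_+$ added is even, so $a^2=1$ and hence $a=1$. Any cobordism becomes even after adding copies of $M_+$, and this changes neither $Z$ nor $Z'$. Thus $Z'\simeq Z$.

(c) Let $f$ denote Fan's maps. Since $Y$ is a homology sphere, \cite[Theorem 1.1]{Fan} says that they are defined for all disoriented link cobordisms in $Y\times I$, are isotopy invariant, and respect composition. On isotopies, births, deaths, quasi-(de)stabilizations and orientable bands they are given by Zemke's formulas with all variables equal to $U$; see \cite[\S\S6--7]{Fan} and \cite[Remark 4.15]{GM}. It remains to treat a non-orientable band cobordism $\mathfrak B$.

We first claim that $f(\fW\#M_+)=a\,f(\fW)$ for a constant $a\in\mathbb F_2[U]$. It suffices to consider a product $\fW$. Pull down a small disk centered on $A$, so that $\fW$ becomes a birth followed by an orientable cobordism. Then $\fW\#M_+$ is obtained by inserting a twisted band on the new unknot. A triple for this band is obtained by joining two triples by a tube with three isotopic meridians. One is a triple of small translates for the original link, and the other is a triple for the twisted band in $S^3$. For a long tube, the triangle count on inputs of the form $\x\times\theta^+$ is the count before joining, times $\theta^+$ \cite{Z3}. So the band multiplies the birth map by the triangle count $a$ of the triple in $S^3$. This proves the claim.

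Now add $M_+$ to $\mathfrak B$, as a small twisted band next to a foot of the given band. Slide that foot over the twisted band; slides of this kind are also used in \cite{GM}. The given band becomes orientable, and its foot now lies between the feet of the twisted band. Attaching it first splits a component of the link in two, and the twisted band then merges these two components. Isotope $A$ so that it meets every component of the intermediate link. This writes $\mathfrak B\#M_+$ as a composition of two orientable cobordisms in $Y\times I$. Therefore, on homology,
\[
a\,f(\mathfrak B)=f(\mathfrak B\#M_+)=Z(\mathfrak B\#M_+)=Z(\mathfrak B).
\]
Taking $\mathfrak B$ to be the product on the unknot with $M_+$ added gives $a^2=1$. Hence $a=1$ and $f(\mathfrak B)=Z(\mathfrak B)$.
\end{proof}

\end{document}
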